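\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the period formula for similitude theta lifts from orthogonal to symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger expressed the Fourier coefficients of the cohomological theta lift from ${\rm GO}(V)$ to ${\rm GSp}_n$ as periods over special cycles, by combining results of Kudla and Millson with a Thom Lemma for infinite geodesics in hyperbolic $3$-space. We give short proofs of both the formula and the lemma. The lemma follows from the theorems of Fubini and Stokes. The formula is derived directly from the definition of the Kudla--Millson form, for all signatures $(s,t)$ with $s>t$ odd and all $n\le s$, without a Thom Lemma or any analysis at the cusps. We deduce the $p$-integrality of the lift for every prime $p$.
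\end{abstract}

\section{Introduction}
To use a theta lift in arithmetic one needs to know whether it respects rational or integral structures. Results of this kind go back to Shimura, and include the rationality theorems of Harris and Kudla \cite{HK92} and the integrality theorems of Prasanna \cite{P06}, \cite{P09}. Berger \cite{B} considered the lift of compactly supported cohomology classes for the similitude group of a quadratic space of signature $(s,t)$, with $s>t$ both odd. His integrality result rests on a formula for the Fourier coefficients of the lift as periods (\cite{B} Theorem 7).

The proof in \cite{B} has three ingredients. Two are taken from Kudla and Millson: the vanishing of the coefficients whose index is not positive definite \cite{KM90}, and the Thom Lemma of \cite{KM87}, \cite{KM88}. The third is a Thom Lemma for infinite geodesics in hyperbolic $3$-space (\cite{B} Theorem 9). Berger proves it by the method of Funke and Millson \cite{FM02}, using Poisson summation, the Fourier expansion of a Bianchi cusp form and identities for Bessel functions.

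In this paper we prove the period formula without any of the three (Section \ref{coefficients}). We show that a Fourier coefficient does not change when all vectors are multiplied by $r$, and that for $r\to\infty$ it becomes an integral against an approximate identity. Everything takes place on a compact set, so non-compact cycles need no separate treatment. In Section \ref{thom} we prove Berger's Thom Lemma itself by an independent and still shorter argument. The integral in question is exactly a Gaussian average of periods over curves equidistant from the geodesic, and these periods are all equal. This uses neither rescaling nor harmonicity, and works in any dimension. Section \ref{arith} deduces $p$-integrality. We do not revisit the level, character and Hecke eigenvalues of the lift, which are computed in \cite{B} at the finite places.

The idea of rescaling a Gaussian form is not ours. It goes back to Mathai and Quillen \cite{MQ86}, and was applied to special cycles in complex manifolds, by means of superconnections, by Garcia \cite{G18} and Garcia--Sankaran \cite{GS19}; see also \cite{GGI26}. For $n=1$ and any signature, Branchereau \cite{Br} identified the Kudla--Millson form with a pullback of the Mathai--Quillen form. The work closest to Section \ref{coefficients} is that of Christensen \cite{C}, who uses rescaling for $(s,t)=(3,1)$ and $n=2$ to integrate the theta series over compact surfaces. In that case he has Lemma \ref{forms}, the expression (\ref{pullback}), and our two reasons for the vanishing of the non-positive terms. A transgression formula is also behind the holomorphy theorem of \cite{KM90} (cf.\ \cite{BF04}). What we add here is a direct derivation of that formula, in a few lines, for all $(s,t)$ and $n$. It makes the Mathai--Quillen form, and its comparison with the Kudla--Millson form, unnecessary. From Kudla and Millson we use only the definition of their form and its weight.

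\section{Notation and terminology}

\subsection{Orthogonal groups}\label{orth}
Throughout, $V$ is a nondegenerate rational quadratic space of even dimension $m$ and signature $(s,t)$, where $s>t$ and $t$ is odd. We fix $1\le n\le s$ and put $q=nt$. Write $H={\rm GO}(V)$, $H_1={\rm O}(V)$, and $\lambda$ for the multiplier. Let $D$ be the space of negative $t$-planes in $V(\R)$, with a fixed orientation.

For $H_*=H$ or $H_1$ let $H_*(\R)^0$ be the identity component. Put $H_*(\R)_+=\pm H_*(\R)^0$ if $n$ is even and $H_*(\R)_+=H_*(\R)^0$ if $n$ is odd (see the remark in Section \ref{isometry}), and let $H_*(\Q)_+=H_*(\Q)\cap H_*(\R)_+$. A compact open subgroup $K\subset H_*(\A_f)$ gives a space with finitely many components
\[
S^*_K=H_*(\Q)_+\backslash D\times H_*(\A_f)/K=\coprod_j\Gamma_j\backslash D,\qquad \Gamma_j=H_*(\Q)_+\cap h_jKh_j^{-1}.
\]
Forms of top degree are integrated component by component, as in the proof of \cite{B} Theorem 7.

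Suppose that a discrete group $\Gamma$ acts properly on an oriented manifold $Y$, preserving the orientation, and that exactly $e$ of its elements act trivially. A \emph{cutoff} is a smooth function $\rho$ whose $\Gamma$-translates form a locally finite partition of unity. If $\zeta$ is an invariant top form with compact support modulo $\Gamma$, then $\rho\zeta$ has compact support and
\begin{equation}\label{cutoff}
\int_{\Gamma\backslash Y}\zeta=e\int_Y\rho\,\zeta .
\end{equation}

\subsection{Symplectic groups}
Let $G={\rm GSp}_n\subset{\rm GL}_{2n}$, with multiplier $\lambda$, and $G_1={\rm Sp}_n$. A superscript $+$, as in $G(\A_f)^+$, denotes the elements whose multiplier is also a multiplier of $H$. For a scalar $c$, and $\tau=u+iv$ in the Siegel half space, put
\[
\delta(c)=\begin{pmatrix}1&0\\0&c\end{pmatrix},\qquad
g_\tau=\begin{pmatrix}v^{1/2}&uv^{-1/2}\\0&v^{-1/2}\end{pmatrix}.
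\]
Every element of $G_1(\R)$ is uniquely $g_\tau\ell$ with $\ell\in{\rm U}(n)$. For $\beta\in{\rm Sym}_n(\Q)$ put
\begin{gather*}
W_\beta(g_\tau\ell)=\det(v)^{m/4}e^{2\pi i\tr(\beta\tau)}\det(\ell)^{m/2},\\
\Omega_\beta=\{x\in V(\Q)^n:\tfrac12(x,x)=\beta\},
\end{gather*}
where $(x,x)$ is the Gram matrix of $x=(x_1,\dots,x_n)$.

\section{Theta lift}

\subsection{Isometry theta lift}\label{isometry}
A \emph{frame} at $z\in D$ consists of orthonormal bases $e_1,\dots,e_s$ of $z^\perp$ and $z_1,\dots,z_t$ of $z$. We only use frames in one fixed $H_1(\R)^0$-orbit, so two frames at $z$ differ by ${\rm SO}(s)\times{\rm SO}(t)$. For $x\in V(\R)^n$ and a smoothly varying frame put
\[
\xi_{i\alpha}=(x_i,e_\alpha),\qquad y_{i\mu}=(x_i,z_\mu),\qquad \nu_{\alpha\mu}=(e_\alpha,dz_\mu).
\]
The $\nu_{\alpha\mu}$ form a basis of the $1$-forms on $D$. We have $|\xi|^2-|y|^2=\tr(x,x)$, while $|\xi|^2+|y|^2$ is a positive definite form in $x$, the majorant at $z$.

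Number the pairs $k=(i,\mu)$ lexicographically from $1$ to $q$. On polynomials in $\xi$ and $y$ with values in the exterior algebra of the $\nu_{\alpha\mu}$, define operators
\[
T_k=\sum_\alpha\nu_{\alpha\mu}\,\xi_{i\alpha},\qquad
B_k=\sum_\alpha\nu_{\alpha\mu}\frac{\partial}{\partial\xi_{i\alpha}},\qquad
A_k=T_k-\frac1{4\pi}B_k,
\]
where $\nu_{\alpha\mu}$ acts by left multiplication. The operators $\xi_{i\alpha}-\frac1{4\pi}\partial/\partial\xi_{i\alpha}$ commute, so the $A_k$ anticommute. Put
\[
P=A_1\cdots A_q\,1,\qquad P_k=(-1)^{k-1}A_1\cdots\widehat{A_k}\cdots A_q\,1 .
\]
With the probability density $\cG(y)=2^{q/2}e^{-2\pi|y|^2}$ on $\R^q$, we set
\[
\Phi(x)=\cG(y)P,\qquad \Psi(x)=\cG(y)\sum_ky_kP_k .
\]

\begin{lem}\label{forms}
The forms $\Phi(x)$ and $\Psi(x)$ on $D$ do not depend on the frame, and:
\begin{enumerate}
\item[(a)] $h^*\Phi(hx)=\Phi(x)$ and $h^*\Psi(hx)=\Psi(x)$ for $h\in H_1(\R)_+$;
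\item[(b)] $\Phi(x)=0$ if $x_1,\dots,x_n$ are linearly dependent;
\item[(c)] $d\Phi(x)=0$ and $r\frac{\partial}{\partial r}\Phi(rx)=d\Psi(rx)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotating the $e_\alpha$ changes neither $y_k$ nor $A_k$. Rotating the $z_\mu$, or replacing $x$ by $x\kappa$ with $\kappa\in{\rm O}(n)$, transforms $(y_k)$ and $(A_k)$ by one and the same matrix in ${\rm O}(q)$. Since the $A_k$ anticommute, this multiplies $\Phi$ and $\Psi$ by the determinant of that matrix. In the first case the determinant is $1$, which gives independence of the frame and hence (a) for $H_1(\R)^0$. In the second case it is $\det(\kappa)^t=\det(\kappa)$. Taking $\kappa=-1$ completes (a). Taking for $\kappa$ a reflection with $x\kappa=x$ gives (b).

For (c), fix a frame at $z$ and extend it by the transvections along geodesics through $z$. At $z$ we then have $de_\alpha=\sum_\mu\nu_{\alpha\mu}z_\mu$ and $dz_\mu=\sum_\alpha\nu_{\alpha\mu}e_\alpha$. Hence $d\xi_{i\alpha}=\sum_\mu y_{i\mu}\nu_{\alpha\mu}$, $dy_k=T_k$ and $d\nu_{\alpha\mu}=0$ at $z$, and for any form-valued polynomial $Q$
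\[
d(\cG Q)=\sum_k\Big(y_kB_k+T_k\frac{\partial}{\partial y_k}\Big)(\cG Q)
=\cG\sum_k\Big(T_k\frac{\partial}{\partial y_k}-4\pi y_kA_k\Big)Q .
\]
As $A_kP=0$ and $A_kP_l=\delta_{kl}P$, this gives
\[
d\Phi=0,\qquad d\Psi=\cG\Big(\sum_kT_kP_k-4\pi|y|^2P\Big).
\]
Finally, $[\partial/\partial\xi_{i\alpha},A_{j\mu}]=\delta_{ij}\nu_{\alpha\mu}$ gives $\partial P/\partial\xi_{i\alpha}=\sum_\mu\nu_{\alpha\mu}P_{i\mu}$. Therefore $\sum_kT_kP_k=\sum\xi_{i\alpha}\,\partial P/\partial\xi_{i\alpha}$, and $d\Psi$ is the Euler operator in $(\xi,y)$ applied to $\cG P$.
\end{proof}

The Schwartz form of Kudla and Millson (\cite{KM86}, \cite{KM90} \S5), normalised as in \cite{FM02} and \cite{B}, is
\[
\varphi^+(x)=2^{-q/2}\prod_{i,\mu}\Big(\sum_\alpha\nu_{\alpha\mu}\Big(\xi_{i\alpha}-\frac1{2\pi}\frac{\partial}{\partial\xi_{i\alpha}}\Big)\Big)e^{-\pi(|\xi|^2+|y|^2)} .
\]
Moving the exponential to the left turns the $k$-th factor into $2A_k$, so that
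\[
\varphi^+(x)=e^{-\pi\tr(x,x)}\Phi(x).
\]
Let $\omega$ be the Weil representation for the standard character of $\Q\backslash\A$. By definition $\omega(g_\tau)f(x)=\det(v)^{m/4}e^{\pi i\tr(u(x,x))}f(xv^{1/2})$, and by loc.\ cit.\ $\omega(\ell)\varphi^+=\det(\ell)^{m/2}\varphi^+$ for $\ell\in{\rm U}(n)$. Thus for $g_\infty=g_\tau\ell$
\begin{equation}\label{whittaker}
\omega(g_\infty)\varphi^+(x)=W_\beta(g_\infty)\,\Phi(xv^{1/2})\qquad(x\in\Omega_\beta).
\end{equation}
If $\varphi\in S(V(\A_f)^n)$ is fixed by a compact open subgroup $K_1\subset H_1(\A_f)$, then
\[
\theta(g_\infty,\varphi)(h_1)=\sum_{x\in V(\Q)^n}\varphi(h_1^{-1}x)\,\omega(g_\infty)\varphi^+(x),\qquad h_1\in H_1(\A_f),
\]
converges absolutely and locally uniformly, and defines a closed $q$-form on $S^1_{K_1}$.

\begin{rem}
In \cite{B} the group $\pm H_*(\R)^0$ is used for all $n$. But $\varphi^+(-x)=(-1)^n\varphi^+(x)$, so for odd $n$ the sign has to be dropped for $\theta$ to descend canonically. Nothing is lost: we prove the period formula on each component separately, and the proof applies to any arithmetic subgroup of $\pm H_1(\R)^0$ under which $\varphi^+$ is invariant.
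\end{rem}

\subsection{Similitude theta lift}
For $g_f\in G(\A_f)$ and $h\in H(\A_f)$ with the same multiplier, the extended Weil representation (\cite{HK92} \S5.1) is given by
\begin{equation}\label{extended}
\omega(g_f,h)\varphi(x)=|\lambda(h)|^{-mn/4}\big(\omega(\delta(\lambda(g_f))^{-1}g_f)\varphi\big)(h^{-1}x).
\end{equation}
Let $K\subset H(\A_f)$ be compact open, $K_1=K\cap H_1(\A_f)$ and $K_1^h=hK_1h^{-1}$. We represent a class in $H_c^{(s-n)t}(S_K,\C)$ by a closed form $\eta$ of compact support, and write $\eta(h)$ for its pullback under the map $S^1_{K_1^h}\to S_K$, $(z,h_1)\mapsto(z,h_1h)$. An element of $H(\Q)_+$ lying in a compact subgroup of $H(\A_f)$ has multiplier $1$. So this map takes each component isomorphically onto a component, and $\eta(h)$ has compact support.

\begin{defn}[\cite{B} Definition 4]\label{lift}
Let $\varphi\in S(V(\A_f)^n)^{K_1}$ and $g=g_\infty g_f\in G_1(\R)\times G(\A_f)^+$. Choose $h\in H(\A_f)$ with $\lambda(h)=\lambda(g_f)$, put $\varphi'=\omega(g_f,h)\varphi$, and set
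\[
\theta_\varphi(\eta)(g)=\int_{S^1_{K_1^h}}\eta(h)\wedge\theta(g_\infty,\varphi').
\]
\end{defn}

As usual (\cite{HK92} \S5.1, \cite{B} \S3.2), one regards $\theta_\varphi(\eta)$ as a function on $G(\A)$ which is invariant under $G(\Q)$ and the positive real scalars, and zero outside $G(\Q)G(\A)^+$. This extension plays no part in Section \ref{expansion}, where $h$ may be any admissible choice.

\section{Fourier expansion}\label{expansion}

\subsection{Definition of weighted cycles}
For linearly independent $x_1,\dots,x_n\in V(\R)$ let
\[
D_x=\{z\in D: z\perp x_1,\dots,x_n\}=\{y=0\}.
\]
Since $z^\perp$ is positive definite, $D_x$ is empty unless $(x,x)>0$. At a point of $D_x$ we have $x_i=\sum_\alpha\xi_{i\alpha}e_\alpha$, so $dy_k=T_k$ in any frame, and these $q$ forms are independent because $\xi$ has rank $n$. Hence $D$ has local coordinates $(w,y)$ near $D_x$. We orient $D_x$ by declaring $dw$ positive when $dw\wedge dy_1\wedge\dots\wedge dy_q$ is. Then $D_{xa}=D_x$ for $a\in{\rm GL}_n(\R)$ with $\det a>0$, and $hD_x=D_{hx}$ for $h\in H_1(\R)_+$, as oriented manifolds.

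For $\beta>0$, $x\in\Omega_\beta$ and an arithmetic group $\Gamma\subset H_1(\Q)_+$, let $\Gamma_x$ be the stabiliser of $x$, and $e_x$ the number of its elements acting trivially on $D_x$. Let $c(x,\Gamma)$ be the cycle $\Gamma_x\backslash D_x\to\Gamma\backslash D$, taken with multiplicity $1/e_x$. At neat level, where the cycles are defined in \cite{K97} and \cite{B}, we have $e_x=1$.

\begin{defn}
For $\beta>0$, $\varphi\in S(V(\A_f)^n)^{K_1}$ and $S^1_{K_1}=\coprod_j\Gamma_j\backslash D$, put
\[
Z(\beta,\varphi,K_1)=\sum_j\ \sum_{x\in\Gamma_j\backslash\Omega_\beta}\varphi(h_j^{-1}x)\,c(x,\Gamma_j).
\]
\end{defn}

On $D_x$ the majorant of $x\in\Omega_\beta$ equals $2\tr\beta$. So a compact subset of $D$ meets $D_x$ for only finitely many $x\in\Omega_\beta$ in a given lattice. Thus $Z(\beta,\varphi,K_1)$ is a locally finite cycle, and it pairs with compactly supported cohomology.

\subsection{Fourier coefficients}\label{coefficients}

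\begin{lem}\label{limit}
Let $\zeta$ be a compactly supported $(s-n)t$-form on $D$, not necessarily closed, and let $x\in V(\R)^n$. Then
\[
\lim_{r\to\infty}\int_D\zeta\wedge\Phi(rx)=
\begin{cases}\int_{D_x}\zeta&\text{if }(x,x)>0,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
By Lemma \ref{forms}(b) we may assume that the $x_i$ are independent. The part of $P$ of highest degree in $\xi$ is $T_1\wedge\dots\wedge T_q$, so on the support of $\zeta$
\[
\Phi(rx)=r^q\cG(ry)\big(T_1\wedge\dots\wedge T_q+O(1/r)\big).
\]
If this support misses $D_x$, then $|y|$ is bounded below on it and the limit is $0$. This covers the case where $(x,x)$ is not positive definite. By a partition of unity it remains to treat $\zeta$ supported in a positively oriented chart $(w,y)$. Write $\zeta\wedge T_1\wedge\dots\wedge T_q=F(w,y)\,dw\wedge dy$. Since $r^q\cG(ry)$ is an approximate identity, the limit is $\int F(w,0)\,dw$. This equals $\int_{D_x}\zeta$, because $T_k=dy_k$ along $D_x$.
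\end{proof}

The following is \cite{B} Theorem 7, together with the remark after it.

\begin{thm}\label{fourier}
Let $K\subset H(\A_f)$ be compact open, $[\eta]\in H_c^{(s-n)t}(S_K,\C)$ and $\varphi\in S(V(\A_f)^n)^{K_1}$. Put $e=2$ if $-1\in K\cap H_1(\Q)_+$, and $e=1$ otherwise. For $g$, $h$ and $\varphi'$ as in Definition \ref{lift},
\[
\theta_\varphi(\eta)(g)=e\sum_{\beta>0}W_\beta(g_\infty)\int_{Z(\beta,\varphi',K_1^h)}\eta(h).
\]
\end{thm}

\begin{proof}
Fix a component $\Gamma\backslash D$ of $S^1_{K_1^h}$, with representative $h_j$, and write $\eta$ for the restriction of $\eta(h)$ to it. The function $f(x)=\varphi'(h_j^{-1}x)$ on $V(\Q)^n$ is bounded, $\Gamma$-invariant and supported on a lattice $\Lambda$. Put $a=v^{1/2}$. By (\ref{whittaker}) the component contributes $\sum_\beta W_\beta(g_\infty)I_\beta(1)$, where $\beta$ runs over ${\rm Sym}_n(\Q)$ and
\[
I_\beta(r)=\int_{\Gamma\backslash D}\eta\wedge\sum_{x\in\Omega_\beta}f(x)\Phi(rxa),\qquad r\ge1 .
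\]

We need one estimate. Fix $\beta$, a norm on $V(\R)^n$ and a compact subset of $D$. On this set the coordinates of $xa$, for $x\in\Omega_\beta$, satisfy
\[
|\xi|^2-|y|^2=2\tr(\beta v),\qquad |\xi|^2+|y|^2\ge3c\|x\|^2
\]
for some $c>0$. Hence $|y|^2\ge c\|x\|^2>0$ for all but finitely many $x\in\Omega_\beta\cap\Lambda$. For these $x$ the forms $\Phi(rxa)$, $\Psi(rxa)$ and their first derivatives in $r$ and $z$ are
\begin{equation}\label{tail}
O\big(e^{-cr^2\|x\|^2}\big)\qquad\text{uniformly for }r\ge1,
\end{equation}
since each is bounded by $\cG(ry)$ times a polynomial in $r\|x\|$.

By (\ref{tail}) we may differentiate term by term. As $\eta$ is closed and compactly supported, Lemma \ref{forms} and Stokes' theorem (on a finite cover, if $\Gamma$ has torsion) give
\[
rI_\beta'(r)=\int_{\Gamma\backslash D}\eta\wedge d\sum_{x\in\Omega_\beta}f(x)\Psi(rxa)=0 .
\]
Let $\rho$ be a cutoff for $\Gamma$ on $D$. Only $\pm1$ can act trivially on $D$, so by (\ref{cutoff})
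\[
I_\beta(1)=\lim_{r\to\infty}I_\beta(r)=e\lim_{r\to\infty}\sum_{x\in\Omega_\beta}f(x)\int_D\rho\eta\wedge\Phi(rxa).
\]
By (\ref{tail}) again, the limit may be taken term by term. Lemma \ref{limit} shows that $I_\beta(1)=0$ unless $\beta>0$, in which case
\[
I_\beta(1)=e\sum_{x\in\Omega_\beta}f(x)\int_{D_x}\rho\eta
=e\sum_{x\in\Gamma\backslash\Omega_\beta}f(x)\int_{D_x}\Big(\sum_{\gamma}\rho\circ\gamma\Big)\eta .
\]
Here $\gamma$ runs over representatives of $\Gamma/\Gamma_x$. The inner sum is therefore a cutoff for $\Gamma_x$, and by (\ref{cutoff}) the last integral is $\int_{c(x,\Gamma)}\eta$. Summing over the components proves the theorem.
\end{proof}

\subsection{Thom Lemma for hyperbolic 3-space}\label{thom}
Berger's Thom Lemma concerns a single $x$ and forms which need not have compact support, so we prove it separately. Let $t=1$ and $n=s-1$. The case treated in \cite{B} is $s=3$.

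Identify $D$ with a sheet of the hyperboloid $(z,z)=-1$. Then $y_i=(x_i,z)$, we have $dy_i=T_i$ everywhere, and
\begin{equation}\label{pullback}
\Phi(x)=\cG(y)\,dy_1\wedge\dots\wedge dy_n .
\end{equation}
Assume $(x,x)>0$ and let $U\subset V(\R)$ be the span of the $x_i$. The plane $U^\perp$ is spanned by isotropic vectors $w_+$, $w_-$ with $(w_+,w_-)=-\frac12$ and $w_++w_-\in D$. We label them so that the geodesic $D_x$ runs from $w_-$ to $w_+$. The map
\[
z(\sigma,b)=b+\sqrt{1+|b|^2}\,\big(e^{\sigma}w_++e^{-\sigma}w_-\big)
\]
is a diffeomorphism $\R\times U\to D$. The pointwise stabiliser of $U$ in $H_1(\R)^0$ acts by the translations in $\sigma$. Let $\Gamma_U$ be a discrete subgroup of it, so $\Gamma_U$ is infinite cyclic or trivial.

In the second case we shall impose on a $1$-form $\eta$ the decay condition
\begin{equation}\label{decay}
|\eta_z|\le C\min\big(|(z,w_+)|,|(z,w_-)|\big)\qquad(z\in D).
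\end{equation}
This holds in the situation of \cite{B} Theorem 9, where $x$ is rational, $\eta$ is rapidly decreasing on an arithmetic quotient $\Gamma\backslash D$, and the stabiliser $\Gamma_U$ is trivial. Indeed, $U^\perp$ is then isotropic over $\Q$, as otherwise it would have infinitely many units. So $w_+$ and $w_-$ are cusps. Up to a constant factor, $|(z,w_\pm)|^{-1}$ is the height of $z$ in the upper half space with $w_\pm$ at infinity, and $\eta$ is bounded and decreases faster than any power of this height.

\begin{thm}\label{thomlemma}
Let $\eta$ be a closed bounded $1$-form on $\Gamma_U\backslash D$, satisfying (\ref{decay}) if $\Gamma_U$ is trivial. Then
\[
\int_{\Gamma_U\backslash D}\eta\wedge\varphi^+(x)=e^{-\pi\tr(x,x)}\int_{\Gamma_U\backslash D_x}\eta .
\]
\end{thm}

\begin{proof}
At $z(\sigma,b)$ we have $y_i=(x_i,b)$, so $y$ is a linear coordinate system on $U$. Let $c_b$ be the curve $\sigma\mapsto z(\sigma,b)$, taken modulo $\Gamma_U$. By (\ref{pullback}) and Fubini's theorem,
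\begin{equation}\label{average}
\int_{\Gamma_U\backslash D}\eta\wedge\Phi(x)=\int_{U}\Big(\int_{c_b}\eta\Big)\cG(y)\,dy .
\end{equation}
To check absolute convergence, note that $c_b$ has speed $\sqrt{1+|b|^2}$. This suffices if $\Gamma_U$ is infinite. If $\Gamma_U$ is trivial, (\ref{decay}) gives in addition $|\eta|\le C\sqrt{1+|b|^2}\,e^{-|\sigma|}$.

Since $\cG$ has integral $1$ and $c_0=\Gamma_U\backslash D_x$, it remains to show that $\int_{c_b}\eta=\int_{c_0}\eta$. If $\Gamma_U$ is infinite, the two curves are homotopic loops. If it is trivial, apply Stokes' theorem to the rectangle $z(\sigma,\epsilon b)$ with $|\sigma|\le R$ and $0\le\epsilon\le1$. The sides $\sigma=\pm R$ have length independent of $R$, because translation in $\sigma$ is an isometry. On them $\eta$ tends uniformly to $0$ as $R\to\infty$, and the equality follows.
\end{proof}

\begin{rem}
For an infinite geodesic, boundedness of $\eta$ alone is not enough (compare the defect studied in \cite{FM02}). Take $\eta=d(\chi(\sigma)f(b))$, where $\chi$ rises from $0$ to $1$ on a compact interval, and $f\in C_c^\infty(U)$ is nonzero with $f\ge0$ and $f(0)=0$. Then $\int_{c_b}\eta=f(b)$, so (\ref{average}) is positive although the period over $D_x$ vanishes.
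\end{rem}

\section{Arithmetic properties}\label{arith}

\subsection{Arithmetic Siegel modular forms}
Put $\theta_\varphi(\eta)(\tau,g_f)=\det(v)^{-m/4}\theta_\varphi(\eta)(g_\tau g_f)$. For $g_f\in G(\A_f)^+$, Theorem \ref{fourier} gives the absolutely convergent expansion
\[
\theta_\varphi(\eta)(\tau,g_f)=\sum_{\beta>0}a_\beta(g_f)e^{2\pi i\tr(\beta\tau)},\qquad
a_\beta(g_f)=e\int_{Z(\beta,\varphi',K_1^h)}\eta(h).
\]
In particular the lift is holomorphic, a fact we have not assumed. Its coefficients are algebraic if $[\eta]$ and $\varphi$ are, because (\ref{extended}) preserves the $\overline\Q$-valued Schwartz functions.

\subsection{Integrality}
Let $X\subset V$ be a lattice on which $\frac12(x,x)$ is integral. Its level $N$ is the least positive integer for which $\frac N2(x,x)$ is integral on the dual lattice. Take for $\varphi$ the characteristic function of $(X\otimes\hat\Z)^n$, and for $K$ the stabiliser of $X\otimes\hat\Z$. Let $L(N)\subset G(\hat\Z)$ consist of the matrices whose lower left block is divisible by $N$. We use the classical fact that
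\begin{equation}\label{level}
\omega(k)\varphi=\pm\varphi\qquad\text{for }k\in L(N)\cap G_1(\A_f)
\end{equation}
(\cite{Y} Lemma 2.1). Since $G(\A)=G(\Q)G(\R)^0L(N)$, integrality is tested on $L(N)$, as in \cite{B}. Let $M$ be a number field, $\wp$ a prime of $M$ above $p$, and $\mathcal O_\wp$ the ring of integers of $M_\wp$, embedded in $\C$.

\begin{prop}
If $[\eta]$ comes from $H_c^{(s-n)t}(S_K,\mathcal O_\wp)$, then for every $k\in L(N)$ the Fourier coefficients of $\theta_\varphi(\eta)(\tau,k)$ lie in $\mathcal O_\wp$.
\end{prop}

\begin{proof}
If $n$ is odd the lift vanishes, since $\varphi'$ is even and $\varphi^+$ is odd. Let $n$ be even. Then $e=2$, and $n<s$, so the orthogonal complement of a positive $x$ is indefinite. Among its isometries only $\pm1$ act trivially on $D_x$. Hence $e_x\le2$, and the cycles $2c(x,\Gamma)$ are integral.

We may assume $k\in G(\Q)G(\A)^+$, which means that $g_f=\delta(c)^{-1}k\in G(\A_f)^+$ for some $c\in\Q_{>0}$. From $\delta(c)^{-1}g_\tau=c^{-1/2}g_{c\tau}$ we get
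\[
\theta_\varphi(\eta)(\tau,k)=c^{mn/4}\,\theta_\varphi(\eta)(c\tau,g_f).
\]
Choose $h$ with $\lambda(h)=\lambda(k)/c$, so that $|\lambda(h)|=c$. By (\ref{extended}), and (\ref{level}) applied to $\delta(\lambda(k))^{-1}k$, we have $\varphi'=\pm c^{-mn/4}\,\varphi\circ h^{-1}$. The powers of $c$ cancel, and Theorem \ref{fourier} gives
\[
\theta_\varphi(\eta)(\tau,k)=\pm\sum_{\beta>0}e^{2\pi i\tr(c\beta\tau)}\int_{2Z(\beta,\varphi\circ h^{-1},K_1^h)}\eta(h).
\]
Each coefficient is the period of a $\wp$-integral class over an integral cycle.
\end{proof}

\begin{rem}
This is the integrality assertion of \cite{B} Proposition 12. The hypotheses made there, that $X$ be locally maximal and that $\lambda(H(\Q_p))\supset\Z_p^*$, are not needed for it.
\end{rem}

\end{document}
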